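\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bC{{\mathbb C}}
\newcommand\bK{{\mathbb K}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cD{{\mathcal D}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

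\title{The obstruction to linear recursion for Omega-algebraic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benson and Symonds conjectured that for an Omega-algebraic module $M$ over a finite group, the dimensions of the cores of $M^{\otimes n}$ are eventually linearly recursive. Chirvasitu, Hudson and Upadhyay gave a sufficient condition for this, and Meng found counterexamples. We give a necessary and sufficient condition: the conjecture holds for $M$ and all of its restrictions exactly when tensoring with powers of $M$ moves no non-periodic module both up and down its $\Omega$-orbit. The restrictions can be left out for abelian groups and for modules of complexity at most two, but not in complexity three. We also determine the growth of the core dimensions of every Omega-algebraic module, and show that the smallest counterexamples to the conjecture have dimension three.
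\end{abstract}

\section*{Introduction}

Fix a finite group $G$ and a field $k$ of characteristic $p$ dividing $|G|$. Removing the projective summands of a finite-dimensional $kG$-module $M$ leaves its {\it core}. Benson and Symonds \cite{bs} introduced the sequence
\begin{equation}\label{eq:cn}
  c_n^G(M):=\dim\core\left(M^{\otimes n}\right)
\end{equation}
and its exponential growth rate $\gamma_G(M)$. They call $M$ {\it $\Omega$-algebraic} if, up to powers of the syzygy operator $\Omega$, only finitely many non-projective indecomposable modules occur as summands of the $M^{\otimes n}$. For such modules, \cite[Conjecture 14.2]{bs} predicts that \eqref{eq:cn} is eventually linearly recursive.

Tensoring with an $\Omega$-algebraic module is described by a matrix over $\bN[\Omega^{\pm1}]$. Chirvasitu, Hudson and Upadhyay \cite[Theorem 4.4]{chu} proved the conjecture for {\it $\Omega^+$-} and {\it $\Omega^-$-algebraic} modules, those for which the matrix can be taken over $\bN[\Omega]$ or over $\bN[\Omega^{-1}]$. They deduced it for $\Omega^dM$ with $|d|$ large, and showed that the Hilbert series $\sum_n c_n^G(M)t^n$ of any $\Omega$-algebraic module is algebraic \cite[Corollary 4.5 and Theorem 4.6]{chu}.

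Meng \cite{meng} then disproved the conjecture. He found the asymptotics of \eqref{eq:cn} for the modules $\bigoplus_i(\Omega^ik)^{\oplus a_i}$ over abelian $p$-groups. When the rank is even, $\sum ia_i=0$ and some $i\ne0$ occurs, a fractional power of $n$ appears and rules out a recursion \cite[Theorems 4.15 and 4.21]{meng}. He also gave a residue method for computing the Hilbert series of a given $\Omega$-algebraic module, and used it to produce further irrational examples \cite[\S 5]{meng}.

These results leave open which modules satisfy the conjecture. The relevant notion turns out to be the following. We write $N\mid N'$ if $N$ is isomorphic to a summand of $N'$, and $\cx$ for complexity.

\begin{definition}\label{def:two}
  A module $M$ is {\it two-sided} if there are a module $N$ with $\cx(N)\ge2$ and integers $n,a,b>0$ such that
  \[
    \Omega^aN\mid M^{\otimes n}\otimes N\quad\text{and}\quad \Omega^{-b}N\mid M^{\otimes n}\otimes N .
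  \]
  Otherwise $M$ is {\it one-sided}.
\end{definition}

For $\Omega$-algebraic $M$ this can be read off from the signs of the cycles in a finite weighted graph (Proposition~\ref{pr:graph}). Every $\Omega^+$- or $\Omega^-$-algebraic module is one-sided, but not conversely. The main result is Theorem~\ref{th:main}:

\begin{theoremN}
  For an $\Omega$-algebraic module $M$ the following are equivalent.
  \begin{enumerate}[(a)]
  \item $M$ is one-sided.
  \item $\dim\core(M^{\otimes n}\otimes X)$ is eventually linearly recursive for every module $X$.
  \item $\dim\Omega^i(M^{\otimes n})$ is eventually linearly recursive for every $i\in\bZ$.
  \item $c_n^H(M)$ is eventually linearly recursive for every subgroup $H\le G$.
  \item $c_n^E(M)$ is eventually linearly recursive for every elementary abelian $p$-subgroup $E\le G$.
  \end{enumerate}
  If $G$ is abelian or $\cx(M)\le2$, they are also equivalent to
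  \begin{enumerate}
  \item[(f)] $c_n^G(M)$ is eventually linearly recursive.
  \end{enumerate}
\end{theoremN}

In particular, the conjecture holds for $M$ as soon as it holds on the elementary abelian subgroups. We also find that it holds for all $\Omega$-algebraic $kG$-modules exactly when $G$ has $p$-rank one (Corollary~\ref{cor:rank}), and we replace ``$|d|$ large'' by an explicit range (Corollary~\ref{cor:shift}).

One would like (f) to be equivalent to (a) with no side condition. That statement is false: in Section~\ref{se:ex} we construct a two-sided $\Omega$-algebraic module of complexity three for which the non-recursive contributions to \eqref{eq:cn} cancel exactly. Theorem~\ref{th:main} shows that such cancellation requires both odd complexity and a congruence condition on the shifts. The group in our example is not a $p$-group, and we do not decide whether cancellation can occur for non-abelian $p$-groups.

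Although the recursion can fail, the growth is always regular (Theorem~\ref{th:growth}). This extends the order of growth in \cite[Theorem 4.15]{meng} to all finite groups and all $\Omega$-algebraic modules.

\begin{theoremN}
  If $M$ is $\Omega$-algebraic and not projective, then
  \[
    c_n^G(M)\sim\kappa_n\, n^{\alpha}\,\gamma_G(M)^n
  \]
  for a positive periodic sequence $(\kappa_n)$ and an explicit $\alpha\in\frac12\bZ$ with $0\le\alpha\le\cx(M)-1$.
\end{theoremN}

The failure of recursion is usually invisible in this leading term, because it comes from a branch point of the Hilbert series lying beyond the radius of convergence. The difficulty is to show that this branch point does not cancel. Section~\ref{se:walks} gives a positivity condition which guarantees that. Section~\ref{se:syz} supplies the positivity, through an inequality comparing $\dim\Omega^wN$ for $w\gg0$ and for $w\ll0$. The two theorems are proved in Sections~\ref{se:omega} and~\ref{se:growth}. Among the examples in Section~\ref{se:ex} is a three-dimensional module for $\bZ/3\times\bZ/3$, taken from \cite{bs} itself, which violates the conjecture.

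\subsection*{Some notation}

Modules are finite-dimensional, $\bN=\bZ_{\ge0}$ and $\Omega^0N=\core(N)$. In addition,
\begin{itemize}
\item {\it recursive} is short for eventually linearly recursive with constant coefficients, and $a_n\equiv b_n$ means that $(a_n-b_n)_n$ is recursive;
\item $d_N(w):=\dim\Omega^wN$ for $w\in\bZ$;
\item $\cx(N)$ is the least $c\in\bN$ with $d_N(w)=O(w^{c-1})$ as $w\to+\infty$;
\item $\bK:=\bC(x)$, and $\CT f:=\Res_{x=0}f\,\frac{dx}x$ is the constant term of $f\in\bK$ at the origin.
\end{itemize}
Clearly $\cx(N\otimes N')\le\cx(N)$. Since $N\mid N\otimes N^*\otimes N$ \cite[Proposition 2.1]{bs}, we also have
\begin{equation}\label{eq:square}
  \cx(N\otimes N)=\cx(N).
\end{equation}

\section{Generalities on weighted walks}\label{se:walks}

\subsection{Residues}

\begin{lemma}\label{le:res}
  Let $(f_n)_n\subset\bK$ satisfy a linear recurrence whose characteristic polynomial $q\in\bC[x^{\pm1}][z]$ is monic in $z$.
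  \begin{enumerate}[(a)]
  \item The poles of all the $f_n$ lie in one finite set, and $\Res_{x=a}f_n\frac{dx}x$ is recursive for every $a\in\bC^\times$. Hence, for any circle $|x|=r$ avoiding that set,
    \[
      \CT f_n\equiv\frac1{2\pi i}\oint_{|x|=r}f_n\frac{dx}x .
    \]
  \item If $q\in\bC[x][z]$ or $q\in\bC[x^{-1}][z]$, then $\CT f_n$ is recursive.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $D=\deg_z q$. Suppose the coefficients of $q$ are regular at $a\in\bC\cup\{\infty\}$, and let $\mathfrak m$ be the maximal ideal of the local ring at $a$. If $f_0,\dots,f_{D-1}$ lie in $\mathfrak m^{-l}$, with $l\ge0$, then so do all the $f_n$. The image of $(f_n,\dots,f_{n+D-1})$ in the finite-dimensional space $(\mathfrak m^{-l}/\mathfrak m)^D$ evolves under a fixed linear operator. The residue of $f_n\frac{dx}x$ at $a$ is a linear function of that image, so it is recursive.

  This proves (a) and the first case of (b). In the second case it applies at every $a\ne0$, including $\infty$, and the residue theorem finishes the proof.
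\end{proof}

\subsection{Perron roots}

A {\it weighted graph} is a finite directed multigraph with integer edge weights. The weight of a walk is the sum of the weights of its edges. The matrix $T(x)$ of the graph has $(i,j)$ entry $\sum x^w$, with one term for each edge $i\to j$ of weight $w$. We put
\[
  q(x,z):=\det(z-T(x)),\qquad \lambda(r):=\text{the spectral radius of }T(r)\quad(r>0).
\]
The eigenvalues of $T(x)$ have modulus at most $\lambda(|x|)$.

A strongly connected weighted graph is {\it two-sided} if it has closed walks of positive weight and of negative weight. If it is not two-sided, expanding the determinant over cycles shows that
\begin{equation}\label{eq:onesided}
  q\in\bZ[x][z]\quad\text{or}\quad q\in\bZ[x^{-1}][z].
\end{equation}

\begin{lemma}\label{le:perron}
  Consider a strongly connected weighted graph with at least one edge.
  \begin{enumerate}[(a)]
  \item $\lambda(r)$ is a simple eigenvalue of $T(r)$, and $\Lambda(u):=\log\lambda(e^u)$ is analytic and convex on $\bR$. Unless $\Lambda$ is constant, $\Lambda''>0$ at every critical point.
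  \item Suppose $|\zeta|=|\eta|=1$ and $\eta\lambda(r)$ is an eigenvalue of $T(\zeta r)$. Then $T(\zeta x)=\eta DT(x)D^{-1}$ identically in $x$, for a constant diagonal matrix $D$. Moreover $\zeta^w=\eta^\ell$ for every closed walk of length $\ell$ and weight $w$.
  \item The graph is two-sided if and only if $\lambda(r)\to\infty$ both as $r\to0$ and as $r\to\infty$. In that case $\lambda$ has a unique critical point $r_0>0$, and $\lambda''(r_0)>0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Simplicity, and hence analyticity, comes from the Perron--Frobenius theorem. Convexity holds because $\lambda(e^u)$ is the limit of the $n$th roots of the entry sums of $T(e^u)^n$, which are log-convex.

  Suppose $\Lambda(u_0+u)=\Lambda(u_0)+au^l+O(u^{l+1})$ with $a\ne0$ and $l\ge3$. Convexity forces $l$ to be even and $a>0$. For small complex $u$ the bound on eigenvalues gives $\mathrm{Re}\,\Lambda(u_0+u)\le\Lambda(u_0+\mathrm{Re}\,u)$. Letting $u\to0$ along the ray through $e^{2\pi i/l}$ yields $a\le a\cos^l(2\pi/l)$, which is false.

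  (b) By Wielandt's theorem \cite[Theorem 8.4.5]{hj}, $T(\zeta r)=\eta DT(r)D^{-1}$ for a unitary diagonal matrix $D$. Equality in the triangle inequality then gives $\zeta^w=\eta D_{ii}/D_{jj}$ for every edge $i\to j$ of weight $w$. Both claims follow.

  (c) A closed walk of length $\ell$ and weight $w$ gives $\lambda(r)^\ell\ge r^w$, which proves one implication. Under \eqref{eq:onesided} the roots of $q$ stay bounded at one of the two ends, which proves the other. The last claim follows from (a).
\end{proof}

\subsection{Branch points}

Consider a two-sided strongly connected graph, and let $m$ be the greatest common divisor of the weights of its closed walks. Call the graph {\it normalized} if $m$ divides every edge weight. We write
\begin{itemize}
\item $\rho:=\lambda(r_0)$ for the minimum of $\lambda$;
\item $x^-(z)<r_0<x^+(z)$ for the two positive solutions of $\lambda(x)=z$, when $z>\rho$;
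\item $\Pi(r)$ for the spectral projection of $T(r)$ attached to $\lambda(r)$.
\end{itemize}
To a row vector $e$ and a column vector $\chi$ over $\bK$ we attach
\begin{equation}\label{eq:Fpsi}
  F(z):=\sum_{n\ge0}\CT(eT^n\chi)\,z^{-n-1},\qquad
  \psi(r):=\sum_{\zeta^m=1}e(\zeta r)\,\Pi(r)\,\chi(\zeta r).
\end{equation}
The function $\psi$ is meromorphic near the positive real axis. The next lemma is a matrix form of the residue calculation for directed lattice paths in \cite{bf}; compare also \cite[\S 5]{meng}.

\begin{lemma}\label{le:branch}
  If the graph is normalized, $F$ extends meromorphically to $|z|>\rho$. There is a function $J$, meromorphic near $\rho$, such that for real $z>\rho$ close to $\rho$
  \[
    F(z)=J(z)-\frac{\psi(x^-(z))}{x^-(z)\,\lambda'(x^-(z))}.
  \]
\end{lemma}
\begin{proof}
  Let $\Sigma$ be the set of poles of $e$ and $\chi$, and put $\omega_z=e\,(z-T)^{-1}\chi\,\frac{dx}x$. If the circle $|x|=r$ avoids $\Sigma$, then
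  \[
    F_r(z):=\frac1{2\pi i}\oint_{|x|=r}\omega_z
  \]
  is holomorphic on $|z|>\lambda(r)$. By Cayley--Hamilton and Lemma~\ref{le:res}(a) it differs from $F$ by a rational function, which depends only on the points of $\Sigma$ inside the circle. Letting $r\to r_0$ gives the first claim.

  By Lemma~\ref{le:perron}(b), the zeros of $q(\cdot,\rho)$ on $|x|=r_0$ are the points $\zeta r_0$ with $\zeta^m=1$. Choose $r_1<r_0$ so that the annulus $r_1\le|x|<r_0$ contains no zero of $q(\cdot,\rho)$ and no point of $\Sigma$. The integral of $\omega_z$ over $|x|=r_1$ is then holomorphic for $z$ near $\rho$.

  Near $(r_0,\rho)$ the function $q$ is a unit times $z-\lambda(x)$. Also $\lambda''(r_0)\neq0$, and $T(\zeta x)=T(x)$ when $\zeta^m=1$. So for real $z>\rho$ close to $\rho$, the zeros of $q(\cdot,z)$ in $r_1\le|x|\le r_0$ are exactly the points $\zeta x^-(z)$. Take $r\in(x^-(z),r_0)$, so that $\lambda(r)<z$, and move the contour defining $F_r(z)$ to $|x|=r_1$. Near $x=x^-(z)$, the matrix $(z-T(\zeta x))^{-1}$ equals $\Pi(x)/(z-\lambda(x))$ up to a holomorphic term. The residues that we cross therefore add up to $-\psi(x^-)/(x^-\lambda'(x^-))$.
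\end{proof}

\begin{proposition}\label{pr:nocancel}
  Consider a finite non-empty family of normalized two-sided graphs $C$ with the same value of $\rho$, and functions $F_C,\psi_C$ attached to them as in \eqref{eq:Fpsi}. Suppose that each $\psi_C$ is real and finite on $(0,\infty)\setminus\{1\}$, and tends to $+\infty$ as $r\to1$ from either side. Then $\sum_CF_C$ does not extend meromorphically to $z=\rho$.
\end{proposition}
\begin{proof}
  The minimum of $\lambda_C$ is non-degenerate, so there is a function $\varphi_C$, holomorphic at $0$, with $x_C^\pm(\rho+y^2)=\varphi_C(\pm y)$ for small $y>0$. Put $h_C(r)=\psi_C(r)/(r\lambda_C'(r))$.

  Suppose $\sum_CF_C$ is meromorphic at $\rho$. By Lemma~\ref{le:branch}, the meromorphic function $\sum_Ch_C(\varphi_C(-y))$ agrees for small $y>0$ with a meromorphic function of $y^2$. It is therefore even. Since $\lambda_C'$ is negative at $x_C^-$ and positive at $x_C^+$, evenness says that
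  \begin{equation}\label{eq:vanish}
    \sum_C\sum_{\pm}\frac{\psi_C(x_C^\pm(z))}{\left|x_C^\pm(z)\,\lambda_C'(x_C^\pm(z))\right|}=0
  \end{equation}
  for $z>\rho$ close to $\rho$. Every term is meromorphic along $(\rho,\infty)$, so \eqref{eq:vanish} holds on that whole interval, away from the poles.

  Fix one graph $C_0$ of the family and let $z$ decrease to $z_0:=\lambda_{C_0}(1)\ge\rho$. Each numerator in \eqref{eq:vanish} tends to a real number or to $+\infty$. At least one tends to $+\infty$, because one of $x_{C_0}^\pm(z)$ tends to $1$. If $z_0>\rho$, all the denominators have positive limits. If $z_0=\rho$, they are all asymptotic to positive multiples of $\sqrt{z-\rho}$. In both cases the left side of \eqref{eq:vanish} is eventually positive, a contradiction.
\end{proof}

\section{Syzygy dimensions in the two directions}\label{se:syz}

Fix an even integer $L>0$ such that $H^*(G,k)$ is a finite module over the subalgebra generated by $H^L(G,k)$. Such an $L$ exists by finite generation of cohomology \cite{ev}. For abelian $G$ we can take $L=2$.

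A {\it quasipolynomial} of quasiperiod $L$ is a function on $\bZ$ given on each residue class modulo $L$ by a polynomial. These polynomials are its {\it constituents}.

Part (a) below is standard (compare \cite[Corollary 3.5]{chu}); what we need is the sign in part (b). The proof cuts down complexity by a general cohomology class, as in \cite{eis,agp}. For a related comparison of leading coefficients over complete intersections, see \cite{bmp}.

\begin{proposition}\label{pr:reflect}
  Let $N$ be a module of complexity $c\ge1$.
  \begin{enumerate}[(a)]
  \item There are quasipolynomials $d_N^+$ and $d_N^-$ of quasiperiod $L$ which agree with $d_N$ for $w\gg0$ and $w\ll0$ respectively. All their constituents have degree $c-1$. If $c=1$, then $d_N$ is $L$-periodic.
  \item If $c\ge2$, every constituent of
    \[
      R_N(w):=d_N^+(w)+(-1)^c\,d_N^-(w+c-1)
    \]
    has degree at most $c-2$, and its coefficient of $w^{c-2}$ is non-negative.
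  \end{enumerate}
\end{proposition}
\begin{proof}
  Cores commute with field extension, so we may take $k$ algebraically closed. Let $S$ be the direct sum of the simple modules. By \cite{ev},
  \[
    W:=\Ext^*(N,S)\oplus\Ext^*(S,N)
  \]
  is a finite module over the commutative algebra generated by $H^L(G,k)$.

  (a) The number $d_N(w)+d_N(w+1)$ is the dimension of the projective cover of $\Omega^wN$, which is also the injective hull of $\Omega^{w+1}N$. For $w>0$ it is a fixed linear combination of the numbers $\dim\Ext^w(N,S')$ with $S'$ simple. For $w<-1$ it is a fixed linear combination of the $\dim\Ext^{-w-1}(S',N)$. By the Hilbert--Serre theorem, and because $L$ is even, the two series $\sum_{w\ge0}d_N(\pm w)t^w$ are rational with poles only at $L$th roots of unity. This gives $d_N^\pm$. Since $d_N(w\pm1)\le|G|\,d_N(w)$, the constituents of $d_N^+$ all have the same degree, which must be $c-1$.

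  Choose $\xi\in H^L(G,k)$ outside every associated prime of $W$ that does not contain $H^L(G,k)$. Multiplication by $\xi$ is then injective on $W$ in high degrees. For $l\ge1$ define $Y_l$ by a triangle
  \begin{equation}\label{eq:tri}
    \Omega N\longrightarrow Y_l\longrightarrow\Omega^{lL}N\xrightarrow{\ \xi^l\ }N
  \end{equation}
  in the stable module category.

  Consider a module map $\Omega^{w+lL}N\to\Omega^wN$ representing $\xi^l$. For $w\gg0$ it induces an injection on $\Hom(-,S)$, so it is onto. For $w\ll0$ it induces an injection on $\Hom(S,-)$, so it is one-to-one. Submodules and quotients of a module without projective summands have no projective summands. The kernel in the first case is therefore $\Omega^wY_l$, and the cokernel in the second is $\Omega^{w-1}Y_l$. Hence
  \begin{equation}\label{eq:diff}
    d_{Y_l}^+(w)=d_N^+(w+lL)-d_N^+(w),\qquad d_{Y_l}^-(w-1)=d_N^-(w)-d_N^-(w+lL),
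  \end{equation}
  where $d^\pm=0$ for a projective module.

  The first identity gives $\cx(Y_l)=c-1$. If $c=1$, then $Y_1$ is projective, so $\Omega^LN\cong\core(N)$ and $d_N$ is $L$-periodic. The second identity now gives the degrees of the constituents of $d_N^-$, by induction on $c$.

  (b) In complexity one, define $R_N$ by the same formula; it vanishes by (a). For $c\ge2$, \eqref{eq:diff} gives
  \[
    R_N(w+L)-R_N(w)=R_{Y_1}(w).
  \]
  By induction this proves the degree bound, and it reduces the claim on the sign to the case $c=2$.

  Let $c=2$. Then $\delta:=d_{Y_1}$ is $L$-periodic, and \eqref{eq:diff} gives
  \[
    d_N^+(w+lL)=d_N^+(w)+l\delta(w),\qquad d_N^-(w+1-lL)=d_N^-(w+1)+l\delta(w).
  \]
  It also gives $d_{Y_{2l}}=2l\delta$ for large arguments, and hence everywhere, since $Y_{2l}$ has complexity one. By \eqref{eq:tri}, the module $\Omega^{w-lL}Y_{2l}$ is the core of an extension of $\Omega^{w+lL}N$ by $\Omega^{w+1-lL}N$. For fixed $w$ and large $l$ we obtain
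  \[
    2l\delta(w)\le d_N(w+lL)+d_N(w+1-lL)=R_N(w)+2l\delta(w).
  \]
  Thus $R_N(w)\ge0$.
\end{proof}

We record the failure of $d_N$ to be a single quasipolynomial in the series
\[
  \chi_N(x):=\sum_{w\in\bZ}\left(d_N(w)-d_N^+(w)\right)x^{-w}.
\]
This is the Laurent expansion at $0$ of a rational function with real coefficients, whose poles in $\bC^\times$ are roots of unity. It vanishes when $\cx(N)\le1$, and
\begin{equation}\label{eq:ct}
  d_N(w)=d_N^+(w)+\CT(x^w\chi_N).
\end{equation}

\begin{definition}
  For $m\ge1$ put $\chi_{N,m}(x):=\sum_{\zeta^m=1}\chi_N(\zeta x)$. The module $N$ is {\it $m$-positive} if $\chi_{N,m}(r)\to+\infty$ as the real variable $r$ tends to $1$ from either side.
\end{definition}

\begin{corollary}\label{cor:pos}
  Let $N$ have complexity $c\ge2$, and let $m\geq1$.
  \begin{enumerate}[(a)]
  \item If $c$ is even or $\gcd(m,L)\le2$, then $N$ is $m$-positive.
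  \item Put $X_0:=(k\oplus\Omega k\oplus\dots\oplus\Omega^{L-1}k)^{\otimes\cx(k)}$. Then $N\otimes X_0$ is $m$-positive.
  \end{enumerate}
\end{corollary}
\begin{proof}
  For a quasipolynomial $f$ of quasiperiod $L$, let $\bar f$ be the average of its constituents over the subgroup of $\bZ/L$ generated by $m$. Then $j\mapsto f(-mj)-\bar f(-mj)$ is a linear combination of sequences $\eta^jj^i$ with $\eta\ne1$. So $\chi_{N,m}$ has the same principal part at $x=1$ as
  \[
    m\sum_{j\ge0}\left(\bar d_N^--\bar d_N^+\right)(-mj)\,x^{mj}.
  \]
  If $\bar d_N^+-\bar d_N^-$ has odd degree and positive leading coefficient, this function has a pole of even order at $1$ with positive leading coefficient, and $N$ is $m$-positive.

  Suppose $c$ is even. Since $d_N>0$, the constituents of $d_N^+$ and of $-d_N^-$ have positive leading coefficients. Their degree $c-1$ is odd, so we are done.

  Suppose $c$ is odd. If $\gcd(m,L)\le2$, then $c-1$ lies in the subgroup over which we average. Hence
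  \begin{equation}\label{eq:odd}
    \bar d_N^+(w)-\bar d_N^-(w)=\bar R_N(w)+\left(\bar d_N^-(w+c-1)-\bar d_N^-(w)\right).
  \end{equation}
  The polynomial $\bar d_N^-$ has even degree $c-1$ and positive leading coefficient. So the bracket has odd degree $c-2$ and positive leading coefficient. By Proposition~\ref{pr:reflect}(b), adding $\bar R_N$ preserves both properties. This proves (a).

  For (b), note that $N\otimes X_0$ has complexity $c$. The function $d_{N\otimes X_0}$ is obtained from $d_N$ by applying $\cx(k)\ge c$ times the operator that sums $L$ consecutive values. This annihilates $\eta^ww^i$ whenever $\eta^L=1$, $\eta\ne1$ and $i<c$. Thus $d^\pm_{N\otimes X_0}$ are polynomials. Identity \eqref{eq:odd} then holds for $N\otimes X_0$, when $c$ is odd, with no condition on $m$, and we conclude as before.
\end{proof}

\section{Recursion for Omega-algebraic modules}\label{se:omega}

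Throughout this section $M$ is $\Omega$-algebraic.

\subsection{The graph of a module}

Let $N_1=k,N_2,\dots,N_s$ represent the $\Omega$-orbits of the non-projective indecomposable summands of the $M^{\otimes n}$, $n\ge0$. For each $i$, decompose $\core(M\otimes N_i)$ into modules $\Omega^wN_j$, and draw an edge $i\to j$ of weight $w$ for each summand. This gives a weighted graph $\Gamma$, whose matrix $T$ is the one used in \cite[\S 4]{chu}. By induction,
\begin{equation}\label{eq:walks}
  \core(M^{\otimes n}\otimes N_i)\cong\bigoplus\Omega^wN_j,
\end{equation}
with one summand for each walk of length $n$ from $i$, where $j$ is its endpoint and $w$ its weight.

A {\it component} is a strongly connected component, and a {\it sink} is a component that no edge leaves. We attach a subscript $C$ to the objects that Section~\ref{se:walks} associates with a component $C$.

Complexity does not increase along edges, so it has a constant value $\cx(C)$ on each component. If $C$ contains an edge, then $\cx(C)\le\cx(M)$. Let $\Gamma^\circ$ be the full subgraph on the vertices of complexity at least $2$. No edge enters $\Gamma^\circ$ from outside. For $j\in\Gamma^\circ$ the modules $\Omega^wN_j$ are pairwise non-isomorphic.

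\begin{proposition}\label{pr:graph}
  $M$ is two-sided if and only if some component of $\Gamma^\circ$ is two-sided.
\end{proposition}
\begin{proof}
  Let $i$ lie in a two-sided component of $\Gamma^\circ$. There are closed walks through $i$ with weights of both signs, and by repeating them we can make their lengths equal. By \eqref{eq:walks}, we can take $N=N_i$ in Definition~\ref{def:two}.

  Conversely, let $N,n,a,b$ be as in that definition. The set $I$ of vertices $j$ with $\cx(N_j\otimes N)\ge2$ contains $1$ and lies in $\Gamma^\circ$. Choose $i\in I$ such that every vertex of $I$ reachable from $i$ lies in the component $C$ of $i$. Let $Y$ be an indecomposable summand of $N_i\otimes N$ with $\cx(Y)\ge2$. For every $l\ge1$ we have
  \[
    \Omega^{al}Y\mid M^{\otimes nl}\otimes N_i\otimes N.
  \]
  By \eqref{eq:walks} there is a walk from $i$ to some $j$, of some weight $w$, with $\Omega^{al-w}Y\mid N_j\otimes N$. Then $j\in I$, so the walk stays in $C$. The shifts of $Y$ are pairwise non-isomorphic and the modules $N_j\otimes N$ have finitely many summands, so $al-w$ is bounded independently of $l$. Thus $C$ contains walks of arbitrarily large weight, and hence a closed walk of positive weight. The same argument with $-b$ gives one of negative weight.
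\end{proof}

We now normalize the representatives. In each component choose a base vertex $i$, taking $i=1$ in the component of $1$. Choose $N_i$ to be a summand of a tensor power of $M$, and the other representatives in its component to be summands of modules $M^{\otimes n}\otimes N_i$. Then every $N_j$ is a summand of a tensor power of $M$.

With these choices, every two-sided component $C$ of $\Gamma^\circ$ is normalized. Indeed, each of its vertices is reached from the base vertex by a walk of weight $0$. Given an edge $j\to j'$ in $C$ of weight $w$, take a walk of some weight $w'$ from $j'$ to the base vertex. Both $w'$ and $w+w'$ are weights of closed walks, so $m_C\mid w$.

Consider the Green ring modulo the ideal spanned by the modules of complexity at most $1$. It is a commutative $\bZ[x^{\pm1}]$-algebra, with $x$ acting as $\Omega$. The $N_j$ with $j\in\Gamma^\circ$ form a $\bZ[x^{\pm1}]$-basis of a subalgebra $A$, and $M\cdot N_i=\sum_{j\in\Gamma^\circ}T_{ij}N_j$ in $A$.

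Let $C$ be a sink of $\Gamma^\circ$. Since each $N_i$ is a summand of a tensor power of $M$, the span $A_C$ of the $N_j$ with $j\in C$ is an ideal. In particular $A_CA_{C'}=0$ for distinct sinks. For $r>0$ let
\[
  v(r)=\sum_{j\in C}v_j(r)N_j,\qquad v_j(r)>0,\quad\sum_jv_j(r)=1,
\]
be the Perron eigenvector for multiplication by $M$ on $A_C$, specialized at $x=r$. Its eigenvalue $\lambda_C(r)$ is simple and $A$ is commutative. So there is a ring homomorphism $\sigma_r:A\to\bR$ with
\[
  y\cdot v(r)=\sigma_r(y)\,v(r)\qquad(y\in A).
\]
This imitates the construction of Frobenius--Perron dimension in \cite[\S 3.3]{egno}. The numbers $v_j(r)$ and $\sigma_r(N_i)\ge0$ depend analytically on $r$, and $\sigma_r$ vanishes on $A_{C'}$ for every other sink $C'$.

\begin{lemma}\label{le:dom}
  Let $C$ be a sink of $\Gamma^\circ$ and let $r>0$.
  \begin{enumerate}[(a)]
  \item If $C$ is reachable from the vertex $i$, then $\sigma_r(N_i)>0$.
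  \item If $C$ is reachable from a component $C'\ne C$, then $\lambda_{C'}(r)<\lambda_C(r)$.
  \end{enumerate}
  For $r=1$, statement (b) also holds for the sinks of $\Gamma$.
\end{lemma}
\begin{proof}
  (a) For $j\in C$ we have $N_j\cdot N_j\ne0$ in $A$ by \eqref{eq:square}. All structure constants are non-negative, so $N_j\cdot v(r)\ne0$ and $\sigma_r(N_j)>0$. A walk of length $n$ and weight $w$ from $i$ to $j$ gives $\sigma_r(M)^n\sigma_r(N_i)\ge r^w\sigma_r(N_j)>0$.

  (b) Apply $\sigma_r$ to $M\cdot N_i=\sum_jT_{ij}N_j$. The positive column vector $y=(\sigma_r(N_i))_{i\in C'}$ then satisfies $T_{C'}(r)y\le\lambda_C(r)y$. The inequality is strict in at least one coordinate, because some edge leaves $C'$ for a vertex from which $C$ is reachable. Now pair with a positive left Perron eigenvector of $T_{C'}(r)$.

  For the last claim, take the span of all the $\Omega^wN_j$ in the Green ring modulo projectives, and set $\Omega=1$. The result is a commutative ring with $\bZ$-basis $N_1,\dots,N_s$, in which $M$ acts by $T(1)$. The construction and the proof above apply to it unchanged.
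\end{proof}

\subsection{The criterion}

Fix a module $X$ and put $c_n(M;X):=\dim\core(M^{\otimes n}\otimes X)$. By \eqref{eq:walks},
\begin{equation}\label{eq:sum}
  c_n(M;X)=\sum_{j}\sum_{w}d_{N_j\otimes X}(w)\cdot[x^w](T^n)_{1j}.
\end{equation}
If $f$ is a quasipolynomial, then $\sum_wf(w)\,[x^w](T^n)_{1j}$ is a fixed linear combination of values of $(T^n)_{1j}$ and its derivatives at roots of unity $\zeta$. It is recursive by Lemma~\ref{le:res}(a), applied to the sequences $x(x-\zeta)^{-l}(T^n)_{1j}$.

Let $\chi:A\otimes\bK\to\bK$ be the $\bK$-linear map $N_j\mapsto\chi_{N_j\otimes X}$, where the tensor product is over $\bZ[x^{\pm1}]$. Then \eqref{eq:ct} and \eqref{eq:sum} give $c_n(M;X)\equiv\CT\chi(M^n)$.

Multiplication by $M$ on $A\otimes\bK$ has characteristic polynomial $\prod_{C\subseteq\Gamma^\circ}q_C$. Write $1=\sum_\pi\epsilon_\pi$ according to the primary decomposition of this operator, where $\pi$ runs over the monic irreducible factors of that polynomial in $\bK[z]$. Thus
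\begin{equation}\label{eq:primary}
  c_n(M;X)\equiv\sum_\pi\CT f_n^\pi,\qquad f_n^\pi:=\chi(M^n\epsilon_\pi).
\end{equation}
If $\pi\mid q_C$, then $(f_n^\pi)_n$ satisfies a recurrence whose characteristic polynomial is a power of $q_C$.

\begin{proposition}\label{pr:suff}
  If $M$ is one-sided, then $c_n(M;X)$ is recursive for every $X$.
\end{proposition}
\begin{proof}
  By Proposition~\ref{pr:graph}, every $q_C$ with $C\subseteq\Gamma^\circ$ satisfies \eqref{eq:onesided}. Lemma~\ref{le:res}(b) therefore applies to each term of \eqref{eq:primary}.
\end{proof}

\begin{proposition}\label{pr:nec}
  Let $M$ be two-sided, and let $\rho$ be the maximum of $\rho_C$ over the two-sided components of $\Gamma^\circ$. Suppose that $N_j\otimes X$ is $m_C$-positive for every two-sided sink $C$ of $\Gamma^\circ$ and every $j\in C$. Then $\sum_nc_n(M;X)t^n$ extends meromorphically to $|t|<1/\rho$, but not to $t=1/\rho$. In particular $c_n(M;X)$ is not recursive.
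\end{proposition}
\begin{proof}
  All components in this proof are components of $\Gamma^\circ$. Let $\cD$ be the set of two-sided components with $\rho_C=\rho$. These are sinks. Indeed, by Lemmas~\ref{le:dom}(b) and~\ref{le:perron}(c), a two-sided component that is not a sink leads to a two-sided sink with a strictly larger value of $\rho_C$. Put $q_0=\prod_{C\notin\cD}q_C$.

  {\bf Step 1: the factors of $q_0$.} Suppose $\pi\mid q_C$ with $C\notin\cD$. If $C$ is not two-sided, then $\CT f_n^\pi$ is recursive by Lemma~\ref{le:res}(b). If $C$ is two-sided, choose $r$ with $\lambda_C(r)<\rho$ such that the circle $|x|=r$ avoids the poles of the $f_n^\pi$. The series $\sum_nf_n^\pi z^{-n-1}$ is a polynomial in $z$, with coefficients regular on that circle, divided by a power of $q_C$. Its integral against $dx/x$ over the circle is therefore holomorphic on $|z|>\lambda_C(r)$. Using Lemma~\ref{le:res}(a), we see in both cases that $\sum_n\CT(f_n^\pi)z^{-n-1}$ is meromorphic on $|z|>\rho'$ for some $\rho'<\rho$.

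  {\bf Step 2: the remaining factors.} The characteristic polynomial of $M$ on the quotient of $A\otimes\bK$ by $\bigoplus_{C\in\cD}A_C\otimes\bK$ is $q_0$. So $\epsilon_\pi$ maps to zero in that quotient whenever $\pi\nmid q_0$. We can therefore write
  \[
    1=e_0+\sum_{C\in\cD}e_C,\qquad e_0=\sum_{\pi\mid q_0}\epsilon_\pi,\qquad e_C\in A_C\otimes\bK,
  \]
  and a power of $q_0(M)$ annihilates $e_0$.

  Regard $e_C$ as a row vector, and let $\chi_C$ be the column vector $(\chi_{N_j\otimes X})_{j\in C}$. Then $\chi(M^ne_C)=e_CT_C^n\chi_C$. Define $F_C$ and $\psi_C$ by \eqref{eq:Fpsi}. By \eqref{eq:primary} and Step 1,
  \[
    \sum_nc_n(M;X)z^{-n-1}-\sum_{C\in\cD}F_C(z)
  \]
  is meromorphic on $|z|>\rho'$ for some $\rho'<\rho$. In view of Lemma~\ref{le:branch}, it remains to check that the $\psi_C$ satisfy the hypothesis of Proposition~\ref{pr:nocancel}.

  {\bf Step 3: computing $\psi_C$.} Fix $C\in\cD$, with its $v(r)$ and $\sigma_r$. Put $m=m_C$ and let $\zeta^m=1$. Each $N_i$ is a summand of some $M^{\otimes n}$, so its matrix on $A_C$ is bounded coefficientwise by $T_C^n$. That matrix thus has entries in $\bN[x^{\pm m}]$, and takes the same value at $x=\zeta r$ as at $x=r$. It follows that $v(r)$ is also a common eigenvector at $x=\zeta r$. This gives a ring homomorphism
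  \[
    \sigma_{\zeta r}:A\to\bC,\qquad x\mapsto\zeta r,\quad N_i\mapsto\sigma_r(N_i),\quad M\mapsto\lambda_C(r).
  \]
  It extends to the elements of $A\otimes\bK$ whose coordinates are regular at $\zeta r$.

  Let $C'\notin\cD$. The analytic function $r\mapsto q_{C'}(\zeta r,\lambda_C(r))$ is not identically zero. Otherwise $\lambda_{C'}\ge\lambda_C$ everywhere, and $C'$ would be two-sided with $\rho_{C'}\ge\rho$. So for $r$ outside a discrete set we have $\sigma_{\zeta r}(q_0(M))\ne0$, and hence $\sigma_{\zeta r}(e_0)=0$. Since $\sigma_{\zeta r}$ also vanishes on the other sinks, we obtain $\sigma_{\zeta r}(e_C)=1$ for such $r$.

  The column $(\sigma_r(N_j))_{j\in C}$ is a positive right eigenvector of $T_C(r)$, and $v(r)$ is a positive left eigenvector. Writing $Z(r)=\sum_{j\in C}v_j(r)\sigma_r(N_j)>0$, we therefore have
  \[
    y\,\Pi_C(r)=\frac{\sum_jy_j\,\sigma_r(N_j)}{Z(r)}\,v(r)
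  \]
  for every row vector $y$. For $y=e_C(\zeta r)$ the numerator is $\sigma_{\zeta r}(e_C)=1$. Summing over $\zeta$ gives the following identity of meromorphic functions:
  \[
    \psi_C(r)=\sum_{j\in C}\frac{v_j(r)}{Z(r)}\,\chi_{N_j\otimes X,\,m}(r).
  \]
  The coefficients $v_j/Z$ are positive and analytic on $(0,\infty)$. Each $\chi_{N_j\otimes X,m}$ is real and finite on $(0,\infty)\setminus\{1\}$, and tends to $+\infty$ at $1$ by hypothesis. So $\psi_C$ has the required properties.
\end{proof}

\begin{theorem}\label{th:main}
  For an $\Omega$-algebraic module $M$, conditions (a)--(e) of the Introduction are equivalent, and they imply (f). Conversely, (f) implies them whenever
  \begin{equation}\label{eq:hyp}
    \text{every two-sided sink $C$ of $\Gamma^\circ$ has $\cx(C)$ even or $\gcd(m_C,L)\le2$.}
  \end{equation}
  This holds in particular if $G$ is abelian or if $\cx(M)\le2$.
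\end{theorem}
\begin{proof}
  {\bf (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (f).} The first implication is Proposition~\ref{pr:suff}. For the others take $X=\Omega^ik$, and then $i=0$.

  {\bf (c) $\Rightarrow$ (a).} The sequence $c_n(M;X_0)$ is a finite sum of sequences $\dim\Omega^i(M^{\otimes n})$, so it is recursive. By Corollary~\ref{cor:pos}(b) and Proposition~\ref{pr:nec}, $M$ is one-sided.

  {\bf (f) $\Rightarrow$ (a), assuming \eqref{eq:hyp}.} Apply Corollary~\ref{cor:pos}(a) and Proposition~\ref{pr:nec} with $X=k$. For abelian $G$, \eqref{eq:hyp} holds with $L=2$. If $\cx(M)\le2$, it holds because every two-sided component of $\Gamma^\circ$ has complexity $2$.

  {\bf (a) $\Rightarrow$ (d) $\Rightarrow$ (e).} The second implication is trivial. For the first we may assume that $p$ divides $|H|$. Restriction and induction commute with $\Omega$ up to projective summands, so $M{\downarrow}_H$ is $\Omega$-algebraic. Suppose a $kH$-module $N$ shows that $M{\downarrow}_H$ is two-sided. Then $\cx(N{\uparrow}^G)\ge2$ because $N\mid N{\uparrow}^G{\downarrow}_H$, and by the projection formula $N{\uparrow}^G$ shows that $M$ is two-sided. So $M{\downarrow}_H$ is one-sided, and Proposition~\ref{pr:suff} applies to it.

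  {\bf (e) $\Rightarrow$ (a).} Suppose $N$ shows that $M$ is two-sided. By the Alperin--Evens theorem \cite{ae}, $\cx(N{\downarrow}_E)=\cx(N)$ for some elementary abelian $p$-subgroup $E$. Then $M{\downarrow}_E$ is two-sided. Since $E$ is abelian, the implication (f) $\Rightarrow$ (a) for $E$ shows that $c_n^E(M)$ is not recursive.
\end{proof}

\begin{corollary}\label{cor:rank}
  The sequence $c_n^G(M)$ is recursive for every $\Omega$-algebraic $kG$-module $M$ if and only if $G$ has $p$-rank one.
\end{corollary}
\begin{proof}
  By Quillen's theorem \cite{qu}, $\cx(k)$ is the $p$-rank of $G$. In rank one every module is therefore one-sided. In higher rank take $M=\Omega k\oplus\Omega^{-1}k$. Its graph $\Gamma^\circ$ is one vertex with loops of weights $\pm1$. So $M$ is two-sided, and \eqref{eq:hyp} holds because $m_C=1$.
\end{proof}

For a component $C$ of $\Gamma^\circ$ containing an edge, let $\mu_C^-$ and $\mu_C^+$ be the least and the greatest ratio of weight to length among its cycles.

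\begin{corollary}\label{cor:shift}
  The sequence $c_n^G(\Omega^dM)$ is recursive whenever $-d\notin\bigcup_C(\mu_C^-,\mu_C^+)$. If $G$ is abelian or $\cx(M)\le2$, it is recursive for no other $d$.
\end{corollary}
\begin{proof}
  Adding $d$ to every edge weight of $\Gamma$ gives a graph for $\Omega^dM$. Now apply Proposition~\ref{pr:graph}, which holds for any choice of representatives, and Theorem~\ref{th:main}.
\end{proof}

\section{Growth of the core dimensions}\label{se:growth}

Let $M$ be $\Omega$-algebraic and not projective. We now use the whole graph $\Gamma$. It contains a cycle, since by \eqref{eq:square} no tensor power of $M$ is projective. Put $\gamma:=\max_C\lambda_C(1)\ge1$, and call a component {\it leading} if it attains this maximum. For leading $C$ put
\[
  \alpha_C:=\begin{cases}
    \cx(C)-1&\text{if }\lambda_C'(1)\ne0,\\
    (\cx(C)-1)/2&\text{if $\lambda_C'(1)=0$ and $\lambda_C$ is not constant},\\
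    0&\text{if $\lambda_C$ is constant}.
  \end{cases}
\]
For a graph with one vertex these are the three cases of \cite[Theorem 4.15]{meng}, and we follow Meng in treating them by limit theorems for the weight of a walk. The additional ingredient is Lemma~\ref{le:dom}, which prevents a walk from meeting two leading components.

\begin{theorem}\label{th:growth}
  Let $\alpha$ be the maximum of $\alpha_C$ over the leading components. There is a positive periodic sequence $(\kappa_n)$ with $c_n^G(M)\sim\kappa_nn^\alpha\gamma^n$. In particular $\gamma=\gamma_G(M)$.
\end{theorem}
\begin{proof}
  We use \eqref{eq:sum} with $X=k$. By Lemma~\ref{le:dom}, the leading components are sinks of $\Gamma$. The number of walks of length $n$ ending outside them is thus $O(\theta^n\gamma^n)$ for some $\theta<1$. Each such walk contributes at most a fixed polynomial in $n$, so we can ignore them.

  Fix a leading component $C$ of complexity $c$, a vertex $j\in C$ and a residue $b$ modulo $L$. Let $\nu_n$ be the measure on $b+L\bZ$ giving $w$ the mass $\gamma^{-n}[x^w](T^n)_{1j}$. We must estimate $\int d_{N_j}\,d\nu_n$. If $U$ is the submatrix of $T$ on the vertices from which $C$ is reachable, then
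  \[
    \int e^{uw}\,d\nu_n(w)=\frac{\gamma^{-n}}L\sum_{\zeta^L=1}\zeta^{-b}\left(U(\zeta e^u)^n\right)_{1j}.
  \]
  Any eigenvalue of $U(\zeta)$ of modulus at least $\gamma$ comes from the block $T_C(\zeta)$. By Lemma~\ref{le:perron}(b) it is simple, it equals $\eta\gamma$ for a root of unity $\eta$, and it continues to the eigenvalue $\eta\lambda_C(e^u)$ of $U(\zeta e^u)$.

  Let $h$ be a common order of all these $\eta$, over all leading components, and let $n$ run through one residue class modulo $h$. The spectral decomposition of $U(\zeta e^u)$ gives an analytic function $\phi$ and some $\theta'<1$ such that
  \[
    \int e^{uw}\,d\nu_n(w)=\left(\lambda_C(e^u)/\gamma\right)^n\left(\phi(u)+O(\theta'^{\,n})\right)
  \]
  uniformly for $u$ near $0$.

  Write $\log(\lambda_C(e^u)/\gamma)=\mu u+\tau u^2/2+O(u^3)$. In the three cases defining $\alpha_C$, put $a_n=n$, $\sqrt n$ and $1$ respectively, so that $a_n^{c-1}=n^{\alpha_C}$. We have $\mu\ne0$ in the first case. In the second, $\mu=0$ and $\tau>0$ by Lemma~\ref{le:perron}(a). The Laplace transforms of the images of $\nu_n$ under $w\mapsto w/a_n$ converge near $0$ to
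  \[
    \phi(0)e^{\mu u},\qquad\phi(0)e^{\tau u^2/2},\qquad\phi(u)
  \]
  respectively. By the continuity theorem \cite{cu}, these image measures converge weakly to a measure of mass $\phi(0)$. The limit is a point mass at $\mu$ in the first case and a Gaussian in the second. Since the transforms are bounded near $0$, integrals of continuous functions of polynomial growth converge as well.

  If $c=1$, then $d_{N_j}$ is a positive constant on $b+L\bZ$. If $c\ge2$, Proposition~\ref{pr:reflect}(a) gives constants $\beta^\pm>0$ with
  \[
    d_{N_j}(w)=\beta^\pm|w|^{c-1}+O(1+|w|^{c-2})\qquad(w\in b+L\bZ,\ \pm w\ge0).
  \]
  Also $d_{N_j}\ge1$ everywhere. In all cases it follows that $n^{-\alpha_C}\int d_{N_j}\,d\nu_n$ has a finite limit, which is positive if $\phi(0)>0$.

  Finally, $C$ is reachable from $1$, so for large $n$ the number of walks of length $n$ from $1$ into $C$ is at least a positive constant times $\gamma^n$. For each residue class of $n$ modulo $h$, some pair $(j,b)$ therefore has $\phi(0)>0$. Summing over $C$, $j$ and $b$ proves the theorem.
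\end{proof}

\section{Examples}\label{se:ex}

The first three items apply the criterion. The last two show that its hypotheses are needed.

\begin{enumerate}[(1)]

\item Let $G$ be an abelian group of $p$-rank at least $2$, or any group of $p$-rank $2$, and let $M=\bigoplus_i(\Omega^ik)^{\oplus a_i}$. The graph has one vertex, with $a_i$ loops of weight $i$. So $c_n^G(M)$ fails to be recursive exactly when both a positive and a negative $i$ occur. This removes the assumptions of even rank and $\sum ia_i=0$ from \cite[Theorem 4.21]{meng}.

\item Let $G=E\times E'$ with $E\cong E'\cong(\bZ/p)^2$, and let $M=\Omega(k[G/E])\oplus\Omega^{-1}(k[G/E'])$. The module $k[G/E]\otimes k[G/E']$ is free. So $\Gamma^\circ$ has two sinks, one with loops of weight $1$ and one with loops of weight $-1$, and no other cycles. Thus $M$ is one-sided, although it is neither $\Omega^+$- nor $\Omega^-$-algebraic.

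\item Let $G=\bZ/3\times\bZ/3$ and $k=\mathbb F_3$, and let $M=\mathrm{Soc}^2(kG)$, of dimension $3$. This module is not periodic, and $M\otimes M\cong M^*\oplus\Omega(M^*)$; see \cite[\S 3.3.2]{cr} and \cite[Example 5.5]{bs}. Dualizing gives $M^*\otimes M^*\cong M\oplus\Omega^{-1}M$, and therefore
  \[
    \core(M^{\otimes3}\otimes M)\cong\Omega^{-1}M\oplus M^{\oplus3}\oplus(\Omega M)^{\oplus3}\oplus\Omega^2M.
  \]
  So $M$ is $\Omega$-algebraic and two-sided, and $c_n^G(M)$ is not recursive.

  The same relation shows that $\lambda_C(r)=r^{-1/3}(1+r)$ for every component of $\Gamma^\circ$ containing an edge, and that $\gamma=2$. By Theorem~\ref{th:growth}, $c_n^G(M)\sim\kappa_n\,n\,2^n$, which is compatible with a recursion. The obstruction occurs only at the smaller rate $\rho=3/\sqrt[3]4\approx1.89$. Since $[\mu_C^-,\mu_C^+]\subseteq[-\frac13,\frac23]$, the sequence $c_n^G(\Omega^dM)$ is recursive for every $d\ne0$.

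  No counterexample has smaller dimension, over any group, because modules of dimension at most $2$ are algebraic. We recall why. It suffices to check this on a Sylow $p$-subgroup \cite[\S II.5]{feit}, which acts on a two-dimensional module $V$ through a group of unitriangular matrices, say of order $p^l$. The Steinberg module $S^{p^l-1}V$ is free over that matrix group. As a tilting module for $SL_2$, it equals $P(V)$ in the Green ring for a monic $P\in\bZ[z]$. Hence $(V-2)P(V)=0$.

\item We construct a two-sided $\Omega$-algebraic module of complexity $3$ for which $c_n^G(M)$ is recursive. Let $k$ be algebraically closed of characteristic $31$. The groups $PSL_2(61)$ and $SL_3(5)$ have Sylow $31$-subgroups of order $31$. The Brauer trees of their principal blocks are lines, with character degrees
  \[
    1\ \text{---}\ 61\ \text{---}\ 60_{(15)}\qquad\text{and}\qquad 1\ \text{---}\ 30\ \text{---}\ 125\ \text{---}\ 96_{(10)},
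  \]
  where the subscripts are the exceptional multiplicities. The minimal projective resolution of $k$ walks around the tree \cite{green}. So the dimensions of its terms repeat the patterns
  \[
    31\cdot(2,31,31,2)\qquad\text{and}\qquad31\cdot(1,5,35,35,5,1).
  \]

  Let $H=PSL_2(61)\times PSL_2(61)\times SL_3(5)$. The minimal resolution of $k$ over $H$ is the tensor product of the three resolutions. The dimensions $b_w$ of its terms therefore satisfy
  \[
    \sum_wb_wt^w=\frac{B(t)}{(1-t^{12})^3},
  \]
  where $B$ is palindromic of degree $33$. The convolution square of $(2,31,31,2,2,31,\dots)$ begins
  \[
    4,\ 124,\ 1085,\ 1930,\ 1093,\ 372,\ 2174,\ 3860,\ 2182,\ 620,\ 3263,\ 5790.
  \]
  Convolving with the second pattern gives $b_{10}=282153\cdot31^3$ and $b_{11}=253635\cdot31^3$.

  Put $Q(t)=\sum Q_it^i:=tB(t)/(1+t)$. This is a polynomial with $Q_0=0$ and $Q_i=Q_{34-i}$. From $b_w=\dim\Omega_H^wk+\dim\Omega_H^{w+1}k$ we get
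  \[
    \sum_{w\ge0}\dim(\Omega_H^wk)\,t^w=\frac1{1+t}+\frac{Q(t)}{(1-t^{12})^3}.
  \]
  Hence $\dim\Omega_H^{12j}k=1+Q_{12}\binom{j+1}2+Q_{24}\binom j2$ for $j\ge0$. Moreover
  \[
    Q_{12}-Q_{24}=Q_{12}-Q_{10}=b_{11}-b_{10}=-28518\cdot31^3.
  \]
  Put $a=(Q_{12}+Q_{24})/2$ and $E=(\bZ/31)^2$. The minimal resolution of $k$ over $E$ has ranks $1,2,3,\dots$. Using duality, we obtain for all $j\in\bZ$
  \[
    \dim\Omega_H^{12j}k=1+aj^2-14259\cdot31^3\,|j|,\qquad\dim\Omega_E^{12j}k=1+6\cdot31^2\,|j|.
  \]

  Let $G=G_1\times\dots\times G_g$ be the product of two copies of $H$ and $4753\cdot31$ copies of $E$. Since $2\cdot14259=6\cdot4753$, the terms in $|j|$ cancel when we sum over the factors. Put
  \[
    X=\bigoplus_{i=1}^gk[G/G_i]^{\oplus|G_i|},\qquad M=\Omega^{12}X\oplus\Omega^{-12}X.
  \]
  The $G_i$ are normal and intersect trivially, so $\core(X\otimes X)\cong X^{\oplus|G|}$. The module induced from $\Omega_{G_i}^wk$ restricts to $G_i$ as a sum of copies of $\Omega^w_{G_i}k$, so it has no projective summands. Thus
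  \[
    d_X(12j)=|G|\sum_i\dim\Omega_{G_i}^{12j}k=|G|\,(g+2aj^2).
  \]
  The module $M$ is $\Omega$-algebraic of complexity $3$, and $N=X$ shows that it is two-sided. Nevertheless, for $n\ge1$,
  \[
    c_n^G(M)=|G|^{n-1}\sum_l\binom nl\,d_X(12(n-2l))=(2|G|)^n(g+2an),
  \]
  which is recursive. So (f) does not imply (a) in general, and the bound $\cx(M)\le2$ in Theorem~\ref{th:main} is optimal.

\item One-sidedness does not imply recursion for modules that are not $\Omega$-algebraic. We use syzygies of inflated modules, as in \cite[\S 6]{meng}. Let $p=2$, $G=Q_8$ and $V=G/Z(G)$. Inflate the six-dimensional module $U=\Omega_Vk\oplus\Omega_V^{-1}k$ to $G$, and put $M=\Omega_GU$. Since $\Omega_G^4k\cong k$, every $kG$-module is one-sided.

  If $U^{\otimes n}$ needs $g_n$ generators, its syzygies over $G$ and over $V$ have dimensions $8g_n-6^n$ and $4g_n-6^n$. Since $\dim\Omega_V^wk=2|w|+1$, for $n\in1+4\bN$ we get
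  \[
    c_n^G(M)-6^n=2\dim\Omega_V(U^{\otimes n})=2\sum_l\binom nl\left(2|n-2l+1|+1\right).
  \]
  The right side is asymptotic to a positive multiple of $2^n\sqrt n$, so $c_n^G(M)$ is not recursive. As $\Omega^{4d}M\cong M$, the statement about large shifts in \cite[Corollary 4.5]{chu} also fails without $\Omega$-algebraicity.

\end{enumerate}

\end{document}
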